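\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\DB}{\mathbf{D}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Singularities of log centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

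\begin{abstract}
We prove a splitting theorem for arbitrary unions of log centers of lc pairs. It interpolates, according to the minimal log discrepancy, between the Du Bois property and a weaker condition that is still non-trivial. As an application, we determine which local complete intersections are unions of log centers, and compute the smallest minimal log discrepancy with which they occur. In particular, we answer a question of J. Koll\'ar: not every reduced scheme $Z$ admits a morphism $g: D\rightarrow Z$ from a divisor on a $\Qq$-factorial klt variety such that $Rg_*\Oo_D=\Oo_Z$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All schemes in this paper are separated and of finite type over $\Cc$, and all boundaries have rational coefficients.

Our main result is the following restriction on the singularities of log centers.

\begin{thm}\label{thm: splitting}
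Let $(X,\Delta)$ be an affine lc pair, $Z\subset X$ a union of log centers, and $a$ a rational number. Assume that
\begin{enumerate}
\item $\mld(Z,X,\Delta)<a\leq 1$,
\item $Z\subsetneq\Aa^n$ is any closed embedding, and
\item $\pi: M'\rightarrow\Aa^n$ is a log resolution of the ideal of $Z$ which is an isomorphism over $\Aa^n\backslash Z$, and $F$ is the scheme-theoretic preimage of $Z$.
\end{enumerate}
Then the natural map $\Oo_Z\rightarrow R\pi_*\Oo_{\lceil aF\rceil}$ has a left inverse in the derived category of $\Aa^n$.
\end{thm}

A \emph{log center} is the center of a divisor with log discrepancy $<1$. The set $Z$ carries its reduced structure, and $\mld(Z,X,\Delta)$ is the largest minimal log discrepancy of its components; see Definition \ref{defn: log center}. The conclusion of Theorem \ref{thm: splitting} does not involve $X$, and the value $a=1$ is allowed for every union of log centers.

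For local complete intersections the theorem has a converse. Let $Z$ be a reduced local complete intersection of pure codimension $r$ in a smooth variety $M$, and let
$$\delta(Z):=r-\lct(M,\Ii_Z)\geq 0.$$
This number depends only on $Z$; see Subsection \ref{subsec: lct}.

\begin{thm}[Log centers that are local complete intersections]\label{thm: lci}
Let $Z$ be a reduced quasi-projective local complete intersection of pure dimension. Then the following are equivalent:
\begin{enumerate}
\item $\delta(Z)<1$.
\item $Z$ is isomorphic to a union of log centers of an lc pair $(X,\Delta)$.
\item $Z$ is isomorphic to a union of log centers of a klt pair $(X,\Delta)$ with $X$ smooth and quasi-projective.
\item There exist a reduced divisor $D$ on a $\Qq$-factorial klt variety and a proper morphism $g: D\rightarrow Z$ such that $Rg_*\Oo_D=\Oo_Z$.
\end{enumerate}
Moreover, every pair as in (2) satisfies
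$$\mld(Z,X,\Delta)\geq\delta(Z),$$
and if (1) holds, then equality is attained by some pair.
\end{thm}

Thus a local complete intersection is never closer to being an lc center than it already is in a smooth variety. For instance, if a reduced hypersurface $Z\subset\Aa^{d+1}$ is isomorphic to a Weil divisor on $X$, and $(X,\Delta)$ is lc with $\Delta\geq cZ$, then $c\leq\lct(\Aa^{d+1},Z)$.

Koll\'ar showed that every union of log centers of a klt pair satisfies condition (4). He left open whether this condition has useful consequences, and even whether there is any reduced scheme that fails it \cite[Paragraph 12]{Kol11}. Theorem \ref{thm: lci} settles this question.

\begin{thm}[Koll\'ar's question]\label{thm: kollar question}
Let $Z$ be one of the following:
\begin{enumerate}
\item the curve $\{x^3=y^3=z^3\}\subset\Aa^3$,
\item the affine cone over a smooth complete intersection of two quartics in $\Pp^3$, or
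\item a reduced quasi-projective local complete intersection of pure dimension $d$ whose embedding dimension at some point is at least $2d+2$.
\end{enumerate}
Then there is no proper morphism $g: D\rightarrow Z$ from a reduced divisor on a $\Qq$-factorial klt variety such that $Rg_*\Oo_D=\Oo_Z$, and $Z$ is not a union of log centers of any lc pair.
\end{thm}

The surface in (2) is normal and Gorenstein. The bound in (3) is optimal: the cone over a smooth complete intersection of $d+1$ quadrics in $\Pp^{2d}$ has $\delta=\frac{1}{2}$. We can also say which local complete intersections arise when the minimal model program contracts a divisor.

\begin{cor}\label{cor: divisorial contraction}
Let $Z$ be a quasi-projective variety that is a local complete intersection. Then $\delta(Z)<1$ if and only if $Z$ is isomorphic to the image of the exceptional divisor of a $K_Y$-negative extremal divisorial contraction of some $\Qq$-factorial klt variety $Y$.
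\end{cor}

When $Z$ is not a local complete intersection, we obtain a necessary condition only, and we do not claim a converse to Theorem \ref{thm: splitting}. For cones the condition takes the following concrete form.

\begin{thm}[Vanishing]\label{thm: vanishing}
Let $V\subsetneq\Pp^{n-1}$ be a non-empty smooth closed subscheme such that $\Ii_V(e)$ is globally generated. Assume that the affine cone $Z\subset\Aa^n$ over $V$ is isomorphic to a union of log centers of an lc pair $(X,\Delta)$. Then
$$H^i(\Pp^{n-1},\Ii_V(j))=0\quad\text{for all } i>0\text{ and } j>e\cdot\mld(Z,X,\Delta).$$
In particular, these groups vanish for all $j\geq e$.
\end{thm}

This range is sharp for hypersurfaces of degree $e\geq n$, as the pair $(\Aa^n,\frac{n}{e}Z)$ shows.

\medskip

The singularities of lc centers, that is, of log centers whose minimal log discrepancy is zero, have been studied in depth. Minimal lc centers have rational singularities \cite{Kaw98,Kol13}. Unions of lc centers are seminormal \cite{Amb03,Fuj11}, and in fact Du Bois \cite{KK10}. L. Prelli considered the problem of which varieties can be lc centers \cite{Pre15}.

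Two results extend this picture to log centers that are very close to being lc centers. Koll\'ar proved that $Z$ is seminormal if $\mld(Z,X,\Delta)<\frac16$ \cite[Theorem 2]{Kol11}. Koll\'ar and Kov\'acs proved that $Z$ is Du Bois if $\mld(Z,X,\Delta)$ is smaller than the gap below $1$ in the set of lc thresholds of dimension $\dim X$ \cite[Theorem 1]{KK22}. Both bounds are optimal. Neither property survives up to minimal log discrepancy $1$, since every reduced hypersurface is a union of log centers.

Theorem \ref{thm: splitting} covers the whole range by changing the property along with the minimal log discrepancy. If $0<a\ll 1$, then $\lceil aF\rceil$ is reduced and $R\pi_*\Oo_{\lceil aF\rceil}$ is the Du Bois complex $\underline{\Omega}^0_Z$ by a theorem of K. Schwede \cite{Sch07}. The existence of a left inverse is then S. Kov\'acs's criterion for Du Bois singularities \cite{Kov99}. So the case $\mld(Z,X,\Delta)=0$ of Theorem \ref{thm: splitting} is due to Koll\'ar and Kov\'acs \cite{KK10}, and our proof uses their theorem that lc singularities are Du Bois. Similarly, the role of $\delta(Z)$ in Theorem \ref{thm: lci} extends the result of L. Ein and M. Musta\c{t}\u{a} that a normal local complete intersection is lc exactly when $\delta(Z)=0$ \cite{EM04}.

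\medskip

\noindent\textit{Sketch of the proof}. We first reduce Theorem \ref{thm: splitting} to a statement on Cartier divisors. The divisors which compute the minimal log discrepancies of the components of $Z$ define a filtration of $\Oo_X$. After lowering their coefficients slightly, we see from \cite{Bir12,HX13} that the extended Rees algebra of this filtration is finitely generated. Degenerations of this kind are familiar from the theory of Koll\'ar components (cf. \cite{LX20}). The spectrum $W$ of the Rees algebra carries an lc pair with a reduced principal divisor $T=\ddiv(t)$ of coefficient $c>1-a$, and $\Oo_Z$ is a direct summand of $\Oo_T$.

The cyclic cover $s^m=t$ of $W$ is usually neither lc nor Du Bois. We show that, for $k\leq cm$, the eigenspace of $s^k$ in its Du Bois complex nevertheless has no higher cohomology. Following the Thom--Sebastiani principle for lc thresholds (cf. \cite[Proposition 8.21]{Kol97}), we find this eigenspace in the cohomology of a family of Fermat hypersurfaces over $W$ whose total space is lc. Functions that vanish along $\lceil aF\rceil$ can be divided by $s^{am-1}$, and this produces the left inverse.

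For a local complete intersection, a Skoda complex (cf. \cite[Section 9.6]{Laz04}) shows that the left inverse exists exactly when $\delta(Z)<a$. Condition (4) of Theorem \ref{thm: lci} needs a separate argument, since $g$ need not extend to the variety containing $D$. There we blow up the graph of $g$.

\medskip

\noindent\textit{Structure of the paper}. Section 2 fixes notation and lists the results that we quote. Section 3 studies the splitting condition and computes it for local complete intersections. Section 4 contains the proof of Theorem \ref{thm: splitting}. Section 5 treats divisors on klt varieties. The remaining statements of the introduction are proved in Section 6.

\section{Preliminaries}

Our conventions on pairs are those of \cite{KM98,Kol13}, except that $a(E,X,\Delta)$ denotes the \emph{log} discrepancy of $E$. For multiplier ideals we follow \cite{Laz04}. On an affine scheme we identify complexes of quasi-coherent sheaves with complexes of modules.

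\subsection{Log centers}

\begin{defn}[{cf. \cite[Definition 1]{Kol11}, \cite[Definition 2]{KK22}}]\label{defn: log center}
Let $(X,\Delta)$ be an lc pair. For an irreducible closed subset $Z\subsetneq X$, let $\mld(Z,X,\Delta)$ be the infimum of $a(E,X,\Delta)$ over all prime divisors $E$ over $X$ whose center is $Z$. We call $Z$ a \emph{log center} if $\mld(Z,X,\Delta)<1$. For a non-empty closed subset $Z\subsetneq X$ with irreducible components $Z_i$, we let $\mld(Z,X,\Delta):=\max_i\mld(Z_i,X,\Delta)$.
\end{defn}

\begin{lem}[{\cite[Lemma 8 and Paragraph 12]{Kol11}}]\label{lem: kollar}
Let $(X,\Delta)$ be a quasi-projective lc pair, $Z_1,\dots,Z_q$ log centers, and $Z$ their union.
\begin{enumerate}
\item There exist a projective birational morphism $f: Y\rightarrow X$ and a $\Qq$-factorial dlt pair $(Y,\Delta_Y)$ with $K_Y+\Delta_Y=f^*(K_X+\Delta)$, such that each $Z_i$ is the image of a component $D_i$ of $\Delta_Y$ with coefficient $1-\mld(Z_i,X,\Delta)$.
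\item If $(X,\Delta)$ is klt, then there exist a reduced divisor $D$ on a $\Qq$-factorial klt variety and a proper morphism $g: D\rightarrow Z$ with $Rg_*\Oo_D=\Oo_Z$.
\end{enumerate}
\end{lem}

\begin{thm}[{\cite[Theorem 1.1]{Bir12}, \cite{HX13}}]\label{thm: good model}
Let $Y\rightarrow X$ be a projective birational morphism of normal quasi-projective varieties, and let $A,B\geq 0$ be $\Qq$-divisors on $Y$. Assume that $(Y,B+A)$ is $\Qq$-factorial dlt and $K_Y+B+A\sim_{\Qq,X}0$. Then $(Y,B)$ has a good minimal model over $X$. In particular, its log canonical algebra over $X$ is finitely generated.
\end{thm}

\subsection{Thresholds of local complete intersections}\label{subsec: lct}

Let $Z$ be a reduced local complete intersection of pure dimension $d$, closed and of codimension $r>0$ in a smooth variety $M$. Let $J_m(Z)$ be its $m$-th jet scheme. By Musta\c{t}\u{a}'s formula \cite[Corollary 0.2]{Mus02},
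\begin{equation}\label{equ: jets}
\delta(Z)=r-\lct(M,\Ii_Z)=\sup_{m\geq 0}\frac{\dim J_m(Z)}{m+1}-d.
\end{equation}
Hence $\delta(Z)$ is independent of $M$, and it is the maximum of the values of $\delta$ on the members of any finite open cover of $Z$.

\subsection{Du Bois complexes}

\begin{nota}
For a reduced scheme $W$ and a reduced closed subscheme $\Sigma$, let $\underline{\Omega}^0_{W,\Sigma}$ be the zeroth Du Bois complex of the pair. We write
$$\DB(W,\Sigma):=R\Gamma(W,\underline{\Omega}^0_{W,\Sigma}),\qquad \DB(W):=\DB(W,\emptyset).$$
These are complexes of $\Gamma(W,\Oo_W)$-modules with cohomology in non-negative degrees. They are functorial for morphisms $f: W'\rightarrow W$ with $f(\Sigma')\subset\Sigma$, and there is an exact triangle $\DB(W,\Sigma)\rightarrow\DB(W)\rightarrow\DB(\Sigma)$. Functorial representatives are provided by the $h$-topology \cite{HJ14}, so we may take eigenspaces for actions of finite abelian groups.
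\end{nota}

The first four facts below are standard; see \cite{DB81,GNPP88} and \cite[Chapter 6]{Kol13}. The last one is \cite[Theorem 1.4]{KK10}.

\begin{thm}\label{thm: db facts}
Let $W$ be reduced and quasi-projective, and $\Sigma\subset W$ reduced and closed.
\begin{enumerate}
\item There is a functorial map $R\Gamma(W,\Ii_\Sigma)\rightarrow\DB(W,\Sigma)$. It is an isomorphism if $W$ is smooth and $\Sigma$ is a simple normal crossing divisor. It is an isomorphism on $H^0$ if $W$ is seminormal.
\item If $f: W'\rightarrow W$ is proper and is an isomorphism over $W\backslash\Sigma$, then $\DB(W,\Sigma)\cong\DB(W',f^{-1}(\Sigma))$.
\item If a finite group $G$ acts on $(W,\Sigma)$, then $\DB(W/G,\Sigma/G)\cong\DB(W,\Sigma)^G$.
\item If $V$ is a projective variety, then $\DB(W\times V,\Sigma\times V)\cong\DB(W,\Sigma)\otimes_{\Cc}\DB(V)$ and $H^i(\DB(V))\cong\operatorname{Gr}^0_FH^i(V,\Cc)$.
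\item If $(W,B)$ is lc for some boundary $B$, then $W$ is Du Bois, i.e. $\Oo_W\cong\underline{\Omega}^0_W$.
\end{enumerate}
\end{thm}

\section{The splitting condition}

\subsection{Definitions}

\begin{nota}\label{nota: setup}
Let $M=\Spec S$ be a smooth affine variety and $Z\subsetneq M$ a reduced closed subscheme with ideal $I$. Let $\pi: M'\rightarrow M$ be a log resolution of $I$ which is an isomorphism over $M\backslash Z$, and write $I\Oo_{M'}=\Oo_{M'}(-F)$. For a rational number $a\in(0,1]$, let
$$C_a:=R\Gamma(M',\Oo_{M'}(-\lceil aF\rceil)).$$
Since $0\leq\lceil aF\rceil\leq F$ and $R\Gamma(M',\Oo_{M'})=S$, the inclusion of $I$ in $S$ factors as
$$I\longrightarrow C_a\xrightarrow{\ \iota\ }S.$$
\end{nota}

\begin{lem}\label{lem: equivalent forms}
The following are equivalent in the derived category of $S$-modules:
\begin{enumerate}
\item The composition $C_a\xrightarrow{\iota}S\rightarrow S/I$ is zero.
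\item The map $\iota$ factors through the inclusion $I\subset S$.
\item The natural map $\eta: S/I\rightarrow R\Gamma(\Oo_{\lceil aF\rceil})$ has a left inverse.
\end{enumerate}
When they hold, $I\rightarrow C_a$ has a left inverse.
\end{lem}
\begin{proof}
The triangle $I\rightarrow S\rightarrow S/I$ shows that (1) is equivalent to (2). The triangle $C_a\rightarrow S\rightarrow R\Gamma(\Oo_{\lceil aF\rceil})$ shows that (1) holds if and only if $S\rightarrow S/I$ factors through a map $\rho: R\Gamma(\Oo_{\lceil aF\rceil})\rightarrow S/I$. Since $S\rightarrow S/I$ is surjective, this factorization property is the same as $\rho\circ\eta=\mathrm{id}$. Finally, under (2) the composition $I\rightarrow C_a\rightarrow I$ commutes with the inclusion in $S$, so it is the identity.
\end{proof}

\begin{defn}
We say that $(M,Z,\pi)$ is \emph{$a$-split} if the conditions of Lemma \ref{lem: equivalent forms} hold. This property passes to affine open subsets of $M$.
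\end{defn}

\subsection{Local complete intersections}

\begin{lem}\label{lem: lci split}
In Notation \ref{nota: setup}, assume that $Z$ is a local complete intersection of pure codimension $r$. Then $(M,Z,\pi)$ is $a$-split if and only if $\delta(Z)<a$.
\end{lem}
\begin{proof}
The inequality $\delta(Z)<a$ means that $\Jj(I^{r-a})=S$. We show that this equality follows from $a$-splitting, and that it implies $I\cong C_a$. Both assertions are local along $Z$, so we may assume that $I$ is generated by a regular sequence $f_1,\dots,f_r$ and that $\omega_M$ is trivial.

Let $K_\bullet$ be the Koszul resolution of $I$, with $\bigwedge^pS^r$ in cohomological degree $1-p$ for $1\leq p\leq r$. Let
$$L_p:=pF-\lceil aF\rceil=\lfloor(p-a)F\rfloor\geq 0.$$
The $f_i$ generate $\Oo_{M'}(-F)$, so the twisted Koszul complex
$$0\rightarrow\textstyle\bigwedge^r\Oo_{M'}^r\otimes\Oo_{M'}(L_r)\rightarrow\dots\rightarrow\Oo_{M'}^r\otimes\Oo_{M'}(L_1)\rightarrow\Oo_{M'}(-\lceil aF\rceil)\rightarrow 0$$
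is exact. Let $K'_\bullet$ be the resulting resolution of $\Oo_{M'}(-\lceil aF\rceil)$. The inclusions $\Oo_{M'}\subset\Oo_{M'}(L_p)$ define a map of complexes $\pi^*K_\bullet\rightarrow K'_\bullet$, and its derived global sections give $I\rightarrow C_a$.

By Grothendieck duality, the dual of $I\rightarrow C_a$ is obtained by applying $R\Gamma$ to
$$(K'_\bullet)^\vee\otimes\omega_{M'}\rightarrow\pi^*K_\bullet^\vee\otimes\omega_{M'}.$$
By local vanishing \cite[Theorem 9.4.1]{Laz04}, no term of these two complexes has higher cohomology. So the dual map is the map of complexes given in degree $p-1$ by the inclusion
\begin{equation}\label{equ: dual koszul}
\textstyle(\bigwedge^pS^r)^\vee\otimes\Jj(I^{p-a})\subset(\bigwedge^pS^r)^\vee.
\end{equation}

If $(M,Z,\pi)$ is $a$-split, then the dual map has a right inverse, so it is surjective on $H^{r-1}$. The target of this surjection is $S/I$ if $r\geq 2$, and $S$ if $r=1$. In both cases $\Jj(I^{r-a})+I=S$. Since $\Jj(I^{r-a})$ is trivial outside $Z$, we get $\Jj(I^{r-a})=S$.

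Conversely, if $\Jj(I^{r-a})=S$, then \eqref{equ: dual koszul} is an equality for all $p$. Hence $I\cong C_a$, and Lemma \ref{lem: equivalent forms}(2) holds.
\end{proof}

\section{Proof of Theorem \ref{thm: splitting}}

\subsection{Cyclic covers}

\begin{nota}\label{nota: cyclic}
Let $W=\Spec R$ be a normal affine variety and $0\not=t\in R$ a function such that $T:=\ddiv(t)$ is reduced. For a positive integer $m$, let
$$W_m:=\Spec R[s]/(s^m-t),\qquad T_m:=\{s=0\}\subset W_m.$$
The scheme $W_m$ is reduced, and $W_m\backslash T_m$ is \'etale over $W$. The group $\mu_m$ acts by $s\mapsto\zeta s$, so
$$N:=\DB(W_m,T_m)=\bigoplus_{l\in\mathbb Z/m}N_l,$$
where $\zeta$ acts on $N_l$ by $\zeta^l$. Multiplication by $s$ maps $N_l$ to $N_{l+1}$. By Theorem \ref{thm: db facts}(1)(3), we have $N_0=\DB(W,T)$ and $H^0(N_0)=tR$.
\end{nota}

\begin{lem}\label{lem: eigenspace}
In Notation \ref{nota: cyclic}, let $k$ be an integer with $1\leq k\leq m-3$. Assume that $(W,B+\frac{k}{m}T)$ is lc for some $B\geq 0$. Then $N_k\cong R$. In particular, $N_k$ has cohomology only in degree $0$.
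\end{lem}
\begin{proof}
Let $b:=m-k\geq 3$ and $\Phi:=y_1^m+\dots+y_b^m$. Let $[y_1:\dots:y_b:w]$ be coordinates on $\Pp^b$, and let
$$\mathcal V:=\{\Phi=tw^m\}\subset W\times\Pp^b,\qquad V_0:=\{\Phi=0\}\subset\Pp^b,\qquad V_1:=\{\Phi=w^m\}\subset\Pp^b.$$
We let $\mu_m$ act on these three varieties by $w\mapsto\zeta w$, and denote the eigenspace of weight $l$ for this action by a superscript $(l)$. We will compute $\DB(\mathcal V)^{(-k)}$ in two ways.

\medskip

\noindent\textbf{Step 1}. We check that $\mathcal V$ is Du Bois.

The morphism $\mathcal V\rightarrow W$ is flat. Its fibers are isomorphic to $V_0$ or $V_1$, which are normal since $b\geq 3$. So $\mathcal V$ is normal. The morphism is smooth where $(y_1,\dots,y_b)\not=0$, so this open subset underlies an lc pair.

It remains to treat the chart $\{t=\Phi\}\subset W\times\Aa^b$. Blowing up the origin shows that $(\Aa^b,\frac{b}{m}\ddiv(\Phi))$ is lc. Hence the product
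$$\Big(W\times\Aa^b,\ B\times\Aa^b+\frac{k}{m}\ddiv(t)+\frac{b}{m}\ddiv(\Phi)\Big)$$
is lc. Take a log resolution of this pair and of the ideal $(t,\Phi)$. Since $\frac km+\frac bm=1$, the fixed part of the pullback of the pencil spanned by $t$ and $\Phi$ is at most the pullback of $\frac{k}{m}\ddiv(t)+\frac{b}{m}\ddiv(\Phi)$. By Bertini's theorem, $(W\times\Aa^b,B\times\Aa^b+\ddiv(t-\lambda\Phi))$ is lc for general $\lambda\in\Cc$. After rescaling the $y_i$, the same holds for $\lambda=1$. By adjunction, the normal divisor $\{t=\Phi\}$ underlies an lc pair. Thus $\mathcal V$ is Du Bois by Theorem \ref{thm: db facts}(5).

\medskip

\noindent\textbf{Step 2}. We compute coherent cohomology.

Consider the equivariant exact sequence
$$0\rightarrow\Oo_{W\times\Pp^b}(-m)\rightarrow\Oo_{W\times\Pp^b}\rightarrow\Oo_{\mathcal V}\rightarrow 0.$$
It shows that the only non-zero cohomology groups of $\Oo_{\mathcal V}$ are $H^0=R$, which has weight $0$, and $H^{b-1}=R\otimes H^b(\Pp^b,\Oo(-m))$. The vector space $H^b(\Pp^b,\Oo(-m))$ has a basis of monomials $y_1^{-\alpha_1}\cdots y_b^{-\alpha_b}w^{-l}$ with $\alpha_i,l\geq 1$ and $\sum\alpha_i+l=m$. Here $1\leq l\leq k$, and $l=k$ occurs exactly once. The same computation applies to $V_1$. By Step 1, we get
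\begin{equation}\label{equ: weight k}
\DB(\mathcal V)^{(-k)}\cong R[1-b],\qquad\DB(V_1)^{(-k)}\cong\Cc[1-b].
\end{equation}

\medskip

\noindent\textbf{Step 3}. We compare with the cyclic cover.

The preimage of $T$ in $\mathcal V$ is $T\times V_0$. The action of $\mu_m$ on $V_0$ extends to an action of $\Cc^*$, so it is trivial on $H^*(V_0,\Cc)$. By Theorem \ref{thm: db facts}(4), $\DB(T\times V_0)^{(-k)}=0$. Therefore
$$\DB(\mathcal V)^{(-k)}\cong\DB(\mathcal V,T\times V_0)^{(-k)}.$$

Let $\mathcal V'$ be the quotient of $W_m\times V_1$ by the diagonal action $(s,w)\mapsto(\zeta s,\zeta w)$. The action on $w$ alone descends to $\mathcal V'$. The map $(x,s,[y:w])\mapsto(x,[sy:w])$ induces an equivariant isomorphism between $\mathcal V'$ and $\mathcal V$ over $W\backslash T$. Both varieties are projective over $W$. Applying Theorem \ref{thm: db facts}(2) to the closure of the graph, and then Theorem \ref{thm: db facts}(3)(4), we obtain an equivariant isomorphism
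$$\DB(\mathcal V,T\times V_0)\cong\bigoplus_{l\in\mathbb Z/m}N_l\otimes_{\Cc}\DB(V_1)^{(-l)}.$$
By \eqref{equ: weight k}, its part of weight $-k$ reads $R[1-b]\cong N_k[1-b]$.
\end{proof}

\subsection{Principal divisors}

\begin{thm}\label{thm: principal}
Let $M,Z,\pi,a$ be as in Notation \ref{nota: setup} and let $W,t,T$ be as in Notation \ref{nota: cyclic}. Assume that
\begin{enumerate}
\item $(W,B_W)$ is lc and $B_W\geq cT$ for some $c>1-a$, and
\item $\varphi: W\rightarrow M$ is a morphism such that $\varphi^*I\subset tR$.
\end{enumerate}
Then the composition $C_a\xrightarrow{\iota}S\xrightarrow{\varphi^*}R\rightarrow R/tR$ is zero in the derived category of $S$-modules.
\end{thm}
\begin{proof}
Choose $m$ so large and divisible that $j:=am$ is an integer, $j\geq 4$, and $k:=m-j+1\leq cm$. Then $1\leq k\leq m-3$, and Lemma \ref{lem: eigenspace} applies with $B:=B_W-\frac kmT$.

Let $W'$ be the seminormalization of $(W_m\times_MM')_{\mathrm{red}}$, with induced morphism $\varphi': W'\rightarrow M'$. Let $\Sigma\subset W_m$ and $\Sigma'\subset W'$ be the reduced preimages of $Z$. By (2), $T_m\subset\Sigma$. Thus $W_m\backslash\Sigma$ is normal, and the proper morphism $W'\rightarrow W_m$ is an isomorphism over it. Theorem \ref{thm: db facts}(1)(2) gives an $R[s]$-linear map
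\begin{equation}\label{equ: to N}
R\Gamma(W',\Ii_{\Sigma'})\rightarrow\DB(W',\Sigma')\cong\DB(W_m,\Sigma)\rightarrow\DB(W_m,T_m)=N.
\end{equation}

\begin{claim}\label{claim: division}
There is an $\Oo_{M'}$-linear map $\Oo_{M'}(-\lceil aF\rceil)\rightarrow\varphi'_*\Ii_{\Sigma'}$, $h\mapsto u_h$, such that $s^{j-1}u_h=\varphi'^*h$.
\end{claim}
\begin{proof}
For a local section $h$, define a function on closed points by $u_h:=\varphi'^*h/s^{j-1}$ where $s\not=0$, and $u_h:=0$ where $s=0$. Since $h$ vanishes on $\Supp F$ and $\{s=0\}\subset\Sigma'$, the function $u_h$ vanishes on $\Sigma'$ and satisfies $s^{j-1}u_h=\varphi'^*h$. It is linear in $h$. We need to show that it is regular.

We have $h^m\in\Oo_{M'}(-jF)=I^j\Oo_{M'}$. By (2), we may locally write $(\varphi'^*h)^m=s^{mj}v$ with $v$ regular on $W'$. Then
$$u_h^m=s^mv\quad\text{and}\quad u_h^{m+1}=s^{m-j+1}v\,\varphi'^*h$$
at every closed point, because $m-j+1\geq 1$. So $u_h^l$ is regular for all $l\gg 0$. On a seminormal scheme, a function whose square and cube are regular is regular. Descending induction on $l$ shows that $u_h$ is regular.
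\end{proof}

\noindent\textit{Proof of Theorem \ref{thm: principal} continued}. Let $\alpha,\beta: C_a\rightarrow N$ be the compositions of \eqref{equ: to N} with the maps induced by $h\mapsto\varphi'^*h$ and $h\mapsto u_h$ respectively. By Claim \ref{claim: division}, $\alpha=s^{j-1}\beta$. Let $\alpha_l,\beta_l: C_a\rightarrow N_l$ be their components. Since $k+j-1=m$, we have
$$\alpha_0=s^{j-1}\beta_k.$$

By Theorem \ref{thm: db facts}(5), $\DB(W)\cong R$. Let $\gamma: N_0=\DB(W,T)\rightarrow\DB(W)\cong R$ be the natural map. We check that $\gamma\circ\alpha_0=\varphi^*\circ\iota$. By functoriality, $\alpha$ is the composition
$$C_a\rightarrow\DB(M',\Supp F)\cong\DB(M,Z)\rightarrow\DB(W_m,\Sigma)\rightarrow N.$$
Hence the composition of $\alpha$ with $N\rightarrow\DB(W_m)$ is
$$C_a\xrightarrow{\ \iota\ }S=\DB(M)\xrightarrow{\ \varphi^*\ }\DB(W)\rightarrow\DB(W_m).$$
The last arrow identifies $\DB(W)$ with the invariant part of $\DB(W_m)$. Projecting to this part gives the required equality.

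Therefore $\varphi^*\circ\iota$ factors as
$$C_a\xrightarrow{\ \beta_k\ }N_k\xrightarrow{\ s^{j-1}\ }N_0\xrightarrow{\ \gamma\ }R.$$
By Lemma \ref{lem: eigenspace}, $N_k$ is a module placed in degree $0$. So the map $N_k\rightarrow R$ is a homomorphism of modules, and its image lies in $\gamma(H^0(N_0))=tR$. Thus $N_k\rightarrow R/tR$ is zero, which proves the theorem.
\end{proof}

\subsection{The extended Rees algebra}

\begin{lem}\label{lem: rees}
Let $(X,\Delta)$ be an lc pair with $X=\Spec A$, and let $Z$ be a union of log centers with ideal $I_Z\subset A$. Then there exist an $A$-algebra $R$, an lc pair $(W=\Spec R,B_W)$, and $0\not=t\in R$, such that
\begin{enumerate}
\item $T:=\ddiv(t)$ is reduced and $B_W\geq(1-\mld(Z,X,\Delta))T$, and
\item $I_ZR\subset tR$, and $A/I_Z\rightarrow R/tR$ has an $A$-linear left inverse.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z_1,\dots,Z_q$ be the components of $Z$ and $a_i:=\mld(Z_i,X,\Delta)<1$. Take $(Y,\Delta_Y)$ and $D_i$ as in Lemma \ref{lem: kollar}(1). Let $v_i$ be the valuation of $D_i$ and $D:=\sum D_i$. For $l\in\mathbb Z$, let
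$$A_l:=\{h\in A\mid v_i(h)\geq l\text{ for all }i\}.$$
Then $A_l=A$ for $l\leq 0$, $A_1=I_Z$, and $A_l=H^0(Y,\Oo_Y(-lD))$ for $l\geq 0$.

For a small rational number $\epsilon>0$, we have $\Delta_Y-\epsilon D\geq 0$ and $K_Y+\Delta_Y-\epsilon D\sim_{\Qq,X}-\epsilon D$. By Theorem \ref{thm: good model}, a Veronese subalgebra of the graded domain $\bigoplus_{l\geq 0}A_l$ is finitely generated, and hence so is $\bigoplus_{l\geq 0}A_l$. Thus
$$R:=\bigoplus_{l\in\mathbb Z}A_lt^{-l}\subset A[t,t^{-1}]$$
is finitely generated. We have $R/tR=\bigoplus_{l\geq 0}A_l/A_{l+1}$, which gives (2).

Let $w_i$ be the divisorial valuation obtained by blowing up the generic point of $D_i\times\{0\}$ in $Y\times\Aa^1$. Then $w_i(\sum h_lt^l)=\min_l\{v_i(h_l)+l\}$, so
$$R=\{h\in A[t,t^{-1}]\mid w_i(h)\geq 0\text{ for all }i\}.$$
In particular, $R$ is normal. Since $w_i(t)=1$, the ideal $tR$ is the intersection of the prime ideals $\{h\in R\mid w_i(h)>0\}$. So $T$ is reduced, and the valuation of each component of $T$ is one of the $w_i$.

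The birational morphism $W\rightarrow X\times\Aa^1$ is an isomorphism over $\{t\not=0\}$. Let $K_W+B_W$ be the pullback of the log canonical divisor of the lc pair $(X\times\Aa^1,\Delta\times\Aa^1+X\times\{0\})$. The log discrepancy of $w_i$ with respect to this pair is $2-(1-a_i)-1=a_i$. Hence every component of $T$ has coefficient $1-a_i$ in $B_W$ for some $i$. It follows that $B_W\geq 0$, that $(W,B_W)$ is lc, and that (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: splitting}]
Write $X=\Spec A$, and use Notation \ref{nota: setup} with $M=\Aa^n$. Lifting the coordinate functions from $Z$ to $X$, we get a ring homomorphism $S\rightarrow A$ which maps $I$ into $I_Z$ and induces the given isomorphism $S/I\cong A/I_Z$.

Let $R,B_W,t$ be as in Lemma \ref{lem: rees}, and let $\varphi: W\rightarrow M$ correspond to $S\rightarrow A\rightarrow R$. Theorem \ref{thm: principal} applies with $c:=1-\mld(Z,X,\Delta)>1-a$, so $C_a\rightarrow S\rightarrow R/tR$ is zero. Composing with the left inverse $R/tR\rightarrow A/I_Z\cong S/I$, we see that $C_a\rightarrow S\rightarrow S/I$ is zero. We conclude by Lemma \ref{lem: equivalent forms}.
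\end{proof}

\section{Divisors on klt varieties}

In the next theorem the morphism to $Z$ is defined only on the divisor, so the argument of Section 4 does not apply.

\begin{thm}\label{thm: abstract divisor}
Let $(Y,\Theta)$ be a klt pair, $D$ a reduced $\Qq$-Cartier divisor on $Y$, and $g: D\rightarrow Z$ a morphism to a reduced closed subscheme $Z\subsetneq M=\Aa^n$. Assume that $\Oo_Z\rightarrow Rg_*\Oo_D$ has a left inverse. Then $(M,Z,\pi)$ is $1$-split for every $\pi$ as in Notation \ref{nota: setup}.
\end{thm}
\begin{proof}
\textbf{Step 1}. We pass to a divisor on a smooth variety.

Let $\mu: Y'\rightarrow Y$ be a log resolution of $(Y,\Theta+D)$ and of the ideal $\Oo_Y(-D)$, and write $\Oo_Y(-D)\cdot\Oo_{Y'}=\Oo_{Y'}(-G)$. For a local section $h$ of $\Oo_Y(-D)$, the divisor $\ddiv(h)-D$ is effective and $\Qq$-Cartier. Hence $G\geq\mu^*D$. Let $E:=K_{Y'}-\mu^*(K_Y+\Theta)$. Since $(Y,\Theta)$ is klt, $\lceil E\rceil$ is effective and exceptional, and
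\begin{equation}\label{equ: roundings}
-G\leq\lceil E\rceil-G\leq\lceil E-\mu^*D\rceil\leq\lceil E\rceil.
\end{equation}
So $Q:=\Oo_{Y'}(\lceil E\rceil)/\Oo_{Y'}(\lceil E-\mu^*D\rceil)$ is an $\Oo_G$-module, and the section $1$ defines a map $\Oo_G\rightarrow Q$.

By the Kawamata--Viehweg vanishing theorem, $\Oo_{Y'}(\lceil E\rceil)$ and $\Oo_{Y'}(\lceil E-\mu^*D\rceil)$ have no higher direct images on $Y$. The direct image of the first sheaf is $\Oo_Y$. The direct image of the second is contained in $\Oo_Y(-D)$ since $\mu_*\lceil E-\mu^*D\rceil=-D$, and it contains $\Oo_Y(-D)$ by \eqref{equ: roundings}. Thus the composition
$$\Oo_D\rightarrow R(\mu|_G)_*\Oo_G\rightarrow R(\mu|_G)_*Q$$
is an isomorphism in the derived category of $D$. Together with the assumption on $g$, this shows that $S/I\rightarrow R\Gamma(\Oo_G)$ has an $S$-linear left inverse, where $S$ acts through $G\rightarrow D\rightarrow Z\subset M$.

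\medskip

\noindent\textbf{Step 2}. We blow up the graph.

Let $\Gamma\subset Y'\times M$ be the graph of $G\rightarrow M$. It is a closed subscheme isomorphic to $G$. Let $x_1,\dots,x_n$ be the coordinates on $M$. Locally on $Y'$, lift their pullbacks to $G$ to regular functions $\varphi_1,\dots,\varphi_n$, and let $\theta$ be an equation of $G$. Then
$$\Ii_\Gamma=(\theta,\ x_1-\varphi_1,\ \dots,\ x_n-\varphi_n).$$
These generators form a regular sequence. Let $\sigma: P_0\rightarrow Y'\times M$ be the blow-up of $\Gamma$, with exceptional Cartier divisor $G_0$. Since $\Gamma$ is regularly embedded, $R\sigma_*\Oo_{P_0}=\Oo_{Y'\times M}$ and $R\sigma_*\Oo_{P_0}(-G_0)=\Ii_\Gamma$. Hence $R\sigma_*\Oo_{G_0}=\Oo_\Gamma$.

In suitable \'etale coordinates, $\theta$ is a monomial. Each standard chart of $P_0$ is either smooth or the product of an affine space with a hypersurface $\{uv=\theta\}\subset Y'\times\Aa^2$. So $P_0$ has normal toric singularities, and these are rational.

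Choose a resolution $P\rightarrow P_0$ such that the dominant morphism $P\rightarrow M$ factors through $M'$, and let $G_P$ be the pullback of $G_0$. By the projection formula,
$$R\Gamma(\Oo_{G_P})\cong R\Gamma(\Oo_{G_0})\cong R\Gamma(\Oo_\Gamma)\cong R\Gamma(\Oo_G)$$
as complexes of $S$-modules. The morphism $G_P\rightarrow M$ factors through $\Gamma$, hence through $Z$. So $G_P\rightarrow M'$ factors through $F$. Therefore the map $S/I\rightarrow R\Gamma(\Oo_G)$ of Step 1 factors as
$$S/I\rightarrow R\Gamma(\Oo_F)\rightarrow R\Gamma(\Oo_{G_P})\cong R\Gamma(\Oo_G).$$
It has a left inverse, so the same is true of $S/I\rightarrow R\Gamma(\Oo_F)$.
\end{proof}

\section{Proof of Theorems \ref{thm: lci}, \ref{thm: kollar question}, \ref{thm: vanishing}, and Corollary \ref{cor: divisorial contraction}}

\begin{proof}[Proof of Theorem \ref{thm: lci}]
Assume (2). Let $X^0\subset X$ be an affine open subset which meets $Z$, and let $Z^0:=Z\cap X^0$. By Theorem \ref{thm: splitting} and Lemma \ref{lem: lci split}, $\delta(Z^0)<a$ for every rational number $a$ with $\mld(Z,X,\Delta)<a\leq 1$. Hence
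$$\delta(Z)\leq\mld(Z,X,\Delta)<1.$$
This proves the inequality, and shows that (2) implies (1).

Assume (4), and let $Y$ be the variety containing $D$. For a non-empty affine open subset $Z^0\subset Z$, we remove the closed set $D\backslash g^{-1}(Z^0)$ from $Y$. Then Theorem \ref{thm: abstract divisor} and Lemma \ref{lem: lci split} give $\delta(Z^0)<1$. So (4) implies (1).

Condition (3) trivially implies (2), and it implies (4) by Lemma \ref{lem: kollar}(2).

Finally, assume (1). Embed $Z$ as a closed subscheme of codimension $r\geq 2$ in a smooth quasi-projective variety $M$. Let $\lambda$ be a rational number with
$$r-1<\lambda\leq\lct(M,\Ii_Z)=r-\delta(Z).$$
Pick a line bundle $L$ and a finite dimensional space of sections generating $\Ii_Z\otimes L$. Let $H_1,\dots,H_q$ be the divisors of $q>r$ general sections in this space, and let $\Delta_\lambda:=\frac{\lambda}{q}\sum H_i$. By Bertini's theorem on a log resolution of $\Ii_Z$, the pair $(M,\Delta_\lambda)$ is lc, and it is klt if $\lambda<\lct(M,\Ii_Z)$. Since $Z$ is generically smooth, blowing up the generic point of any component of $Z$ gives a divisor $E$ with
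\begin{equation}\label{equ: ordinary blowup}
a(E,M,\Delta_\lambda)=r-\lambda<1.
\end{equation}
Taking $\lambda<\lct(M,\Ii_Z)$, we get (3). Taking $\lambda=\lct(M,\Ii_Z)$, we get $\mld(Z,M,\Delta_\lambda)\leq\delta(Z)$, which is an equality by the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: kollar question}]
By Theorem \ref{thm: lci}, it is enough to check that $\delta(Z)\geq 1$. In cases (1) and (2), $Z$ is a reduced complete intersection of two forms of degree $n$ in $\Aa^n$, where $n=3$ and $n=4$ respectively. Blowing up the origin shows that $\lct(\Aa^n,\Ii_Z)\leq 1$, so $\delta(Z)\geq 1$. In case (3), $J_1(Z)$ contains a Zariski tangent space of dimension at least $2d+2$. So $\delta(Z)\geq 1$ by \eqref{equ: jets}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: divisorial contraction}]
Suppose that $\delta(Z)<1$. Take a klt pair $(M,\Delta_\lambda)$ and a divisor $E$ as in \eqref{equ: ordinary blowup}. By \cite[Corollary 1.4.3]{BCHM10}, there is a projective birational morphism $f: Y\rightarrow M$, with $Y$ $\Qq$-factorial klt, whose only exceptional divisor is $E$. Since $M$ is smooth, $\rho(Y/M)=1$ and $-E$ is $f$-ample. We have $K_Y=f^*K_M+(r-1)E$ with $r\geq 2$. So $f$ is a $K_Y$-negative extremal divisorial contraction, and $f(E)=Z$.

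Conversely, let $f: Y\rightarrow X$ be such a contraction, with exceptional divisor $E$ and $f(E)\cong Z$. We may assume that $X$ is affine. For a small rational number $\epsilon>0$, the pair $(Y,\epsilon E)$ is klt and $-(K_Y+\epsilon E)$ is ample. Pick $0\leq H\sim_{\Qq}-(K_Y+\epsilon E)$ such that $(Y,\epsilon E+H)$ is klt. Then $(X,f_*H)$ is klt and $a(E,X,f_*H)\leq 1-\epsilon$. So $Z$ is a log center, and $\delta(Z)<1$ by Theorem \ref{thm: lci}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: vanishing}]
Let $k$ be the smallest integer larger than $e\cdot\mld(Z,X,\Delta)$, and let $a:=\frac{k}{e}$. Since $\mld(Z,X,\Delta)<1$, we have $\mld(Z,X,\Delta)<a\leq 1$.

Let $M_1\rightarrow M=\Aa^n$ be the blow-up of the origin, with exceptional divisor $P$. Then $M_1$ is the total space of $\Oo_{\Pp^{n-1}}(-1)$, and the strict transform $Z_1$ of $Z$ is the preimage of $V$. In particular, $Z_1$ is smooth. Choose $\pi: M'\rightarrow M$ as in Notation \ref{nota: setup} which factors through the blow-up of $M_1$ along $Z_1$. Let $P'$ be the pullback of $P$ to $M'$, and write $\Ii_{Z_1}\Oo_{M'}=\Oo_{M'}(-F_1)$.

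Since $\Ii_V(e)$ is globally generated, $I\Oo_{M_1}\supset\Ii_{Z_1}(-eP)$. So $F\leq eP'+F_1$, and therefore $\lceil aF\rceil\leq kP'+F_1$. This gives a map $C\rightarrow C_a$, where
$$C:=R\Gamma(M',\Oo_{M'}(-kP'-F_1))\cong R\Gamma(M_1,\Ii_{Z_1}(-kP))\cong\bigoplus_{j\geq k}R\Gamma(\Pp^{n-1},\Ii_V(j)).$$
By Theorem \ref{thm: splitting} and Lemma \ref{lem: equivalent forms}, the natural map $C\rightarrow S$ factors through a map $\psi: C\rightarrow I$.

Let $U:=\Aa^n\backslash\{0\}$. The restriction of $C$ to $U$ is the sheaf $\Ii_Z|_U$. The restriction of $\psi$ commutes with the inclusion in $\Oo_U$, so it is the identity. Thus the restriction map
$$C\rightarrow R\Gamma(U,\Ii_Z)\cong\bigoplus_{j\in\mathbb Z}R\Gamma(\Pp^{n-1},\Ii_V(j))$$
factors through the module $I$, and so it is zero on $H^i$ for $i>0$. On the other hand, it is the inclusion of the summands with $j\geq k$. Hence $H^i(\Pp^{n-1},\Ii_V(j))=0$ for all $i>0$ and $j\geq k$.
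\end{proof}

\end{document}
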